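\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathrm{G}}
\newcommand{\Gt}{\tilde{\mathrm{G}}}
\newcommand{\Gfin}{\mathrm{G}_{\mathrm{fin}}(\mathcal{F})}
\newcommand{\Gent}{\mathrm{G}_{\mathrm{ent}}(\mathcal{F})}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\all}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Poisson Decomposition for Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li represented events and random variables on a general probability space
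by sets of tuples, and used a Poisson process to define a finitely-additive
signed measure under which the set of a random variable has size equal to
its Shannon entropy. The existing proof describes all sets in the domain of
the measure, and then evaluates and bounds the measure of each atom. We give
a proof with none of these steps. It consists of one calculation for a
single event, and the fact that the indicators of the generating sets span
an algebra. The same calculation gives the formulas for mutual information,
cross entropy and KL divergence. The proof also shows additivity over a
larger field, which contains the set of every random variable with finite
entropy.
\end{abstract}

\section{Introduction}

Identities among entropies can be read off from Venn diagrams, as was made
precise by Hu \cite{hu} and by the I-measure of Yeung \cite{yeung}. The sets
in those diagrams are formal symbols. Concrete sets were supplied by
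Ellerman \cite{ellerman}, who used pairs of outcomes and obtained a
quadratic entropy, and by Down and Mediano \cite{dm1}, who used subsets of a
finite sample space and obtained the Shannon entropy.

Li \cite{li} removed the finiteness assumption. In his construction, an
event $E$ and a random variable $X$ become sets $\G(E)$ and $\Gt(X)$ of
tuples of outcomes, and the size $\cH(A)$ of a set $A$ is the expectation of
an infinite series built from a Poisson process. His main result
\cite[Props.~8--10]{li} is that $\cH$ is a finitely-additive signed measure
over the field generated by the sets $\G(E)$, with $\cH(\Gt(X))=H(X)$ and
$\cH(\G(E))=\bP(E)\log\bP(E)$.

The difficulty is convergence, since the $i$-th term of the series contains
an alternating sum of $2^i$ indicators. The appendix of \cite{li}, which is
the only earlier proof known to us, deals with it in three stages. A
recursive construction identifies the members of the field with families of
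subsets of finite alphabets. The alternating sum is then evaluated on each
atom. Finally, the resulting series is bounded above and below. The values
of $\cH$ on random variables and on events require further calculations.

In this paper, we avoid the atoms altogether. The indicator of any set in
the field is a finite linear combination of indicators of sets $\G(E)$, and
each term of the series is linear in the indicator. Convergence therefore
has to be checked only for $\G(E)$, where the alternating sum is a product
and the series telescopes. The whole proof is in Section~\ref{sec:main}, and
it assumes no result of \cite{li}. The later sections, on which it does not
depend, draw the following consequences:
\begin{itemize}
\item The formulas of \cite{li} for unions, differences and intersections
all come from one substitution rule, even when the entropies are infinite
(Table~\ref{tab:sets}).
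\item Additivity holds over a larger field, which covers countable alphabets
with finite entropy and the sets representing KL divergence.
\item The harmonic information measure of \cite{li} agrees with $\cH$ over
this field.
\end{itemize}

\subsection*{Other Related Works}

Passing from an intersection-closed family of sets to the linear span of its
indicators is a standard device in the theory of valuations; see Groemer
\cite{groemer} and Klain and Rota \cite[Ch.~2]{klain}. We prove the little
that we need. The calculation for a single event is a condensed form of
those in \cite[Props.~3 and~10]{li}. Our contribution is to see that these
two ingredients already give the full theorem.

Down and Mediano \cite{dm2} later approached continuous distributions by
successive refinement of discrete sample spaces, using M\"obius inversion
rather than the Poisson series. Lang, Baudot, Quax and Forr\'e \cite{lang}
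derived information diagrams for finitely many variables from the chain rule
alone, including diagrams for cross entropy and KL divergence.

\subsection*{Notations}

The probability space $(\Omega,\mathcal{F},\bP)$ is arbitrary, and random
variables take values in Polish spaces. Logarithms are natural,
$0\cdot(\pm\infty)=0$, and $[n]$ stands for $\{1,\ldots,n\}$. We put
$\iota_X(x)=-\log\bP(X=x)$ and $H(X)=\bE[\iota_X(X)]$, which is the Shannon
entropy if $X$ is discrete and is $\infty$ otherwise. Joint and conditional
self-informations are denoted likewise, and
$\iota_{X;Y}(x;y)=\iota_X(x)+\iota_Y(y)-\iota_{X,Y}(x,y)$ is the information
density. For $u\in\Omega$, the event $\{\omega:X(\omega)=X(u)\}$ is denoted
by $C_X(u)$.

\section{Poisson Information Measure}\label{sec:main}

We begin with the two definitions from \cite{li} that the theorem concerns.

\begin{defn}
For an event $E$, let $\G(E)=\bigcup_{k\ge1}E^k$. For a random variable $X$,
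let $\Gt(X)$ be the set of tuples in $\G(\Omega)$ on whose entries $X$ is
not constant. Let $\Gfin$ be the \emph{field} generated by the sets $\G(E)$,
i.e., the smallest family of subsets of $\G(\Omega)$ that contains them and
is closed under complement and finite intersection.
\end{defn}

Each of these sets meets every $\Omega^k$ in a product-measurable set (for
$\Gt(X)$, because the diagonal of a Polish space is product-measurable). We
only consider sets $A\subseteq\G(\Omega)$ with this property.

\begin{defn}
Let $u\in\Omega$ and $\bv=((v_i,t_i))_{i\ge1}$, where $v_i\in\Omega$,
$0<t_1\le t_2\le\cdots$ and $t_i\to\infty$.\footnote{The condition
$t_i\to\infty$ holds almost surely for a Poisson process. It is left
implicit in \cite{li}, and matters only when a series below has to diverge.}
For a finite set $S$ of indices, let $(u,v_S)$ be the tuple consisting of
$u$ followed by the $v_j$, $j\in S$, in increasing order of $j$. Put
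\begin{equation}\label{eq:def}
d_i(A)=-\sum_{S\subseteq[i]}(-1)^{|S|}\,\one_A(u,v_S),
\qquad
\cH_{u;\bv}(A)=\sum_{i=1}^{\infty}d_i(A)\log\frac{t_{i+1}}{t_i}.
\end{equation}
Let $U,V_1,V_2,\ldots$ be i.i.d.\ with law $\bP$, let $T_1<T_2<\cdots$ be
the arrival times of an independent Poisson process of rate $1$, and write
$\bV=((V_i,T_i))_{i\ge1}$. The \emph{Poisson information measures} of $A$
are
\[
\cH_u(A)=\bE[\cH_{u;\bV}(A)],\qquad \cH(A)=\bE[\cH_{U;\bV}(A)].
\]
\end{defn}

For an event $F$, let $\tau(F)=\min\{t_i:v_i\in F\}$ be the time of the
first arrival in $F$, with $\min\emptyset=\infty$. Inside probabilities and
expectations, $\tau(F)$ refers to $\bV$. We can now state the main result.

\begin{thm}[Li {\cite[Props.~8--10]{li}}]\label{thm:main}
The following hold.
\begin{itemize}
\item[(a)] For every event $E$,
\[
\cH_{u;\bv}(\G(E))=-\one_E(u)\log\frac{\tau(E)}{t_1},\quad
\cH_u(\G(E))=\one_E(u)\log\bP(E),\quad
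\cH(\G(E))=\bP(E)\log\bP(E).
\]
\item[(b)] For every random variable $X$,
\[
\cH_{u;\bv}(\Gt(X))=\log\frac{\tau(C_X(u))}{t_1},\quad
\cH_u(\Gt(X))=\iota_X(X(u)),\quad
\cH(\Gt(X))=H(X).
\]
\item[(c)] For every $A\in\Gfin$, the series $\cH_{U;\bV}(A)$ converges
absolutely almost surely, and its sum is integrable. The function
$\cH:\Gfin\to\mathbb{R}$ is a finitely-additive signed measure.
\end{itemize}
\end{thm}

\begin{IEEEproof}
\emph{Step 1: a single event.} Let $F$ be an event, $p=\bP(F)$ and
$z_i(F)=\one\{v_1,\ldots,v_i\notin F\}$. Expanding a product and telescoping
a sum, we get
\begin{gather}
\sum_{S\subseteq[i]}(-1)^{|S|}\prod_{j\in S}\one_F(v_j)
=\prod_{j=1}^{i}\big(1-\one_F(v_j)\big)=z_i(F),\label{eq:prod}\\
\sum_{i=1}^{\infty}z_i(F)\log\frac{t_{i+1}}{t_i}
=\log\frac{\tau(F)}{t_1}.\label{eq:tel}
\end{gather}
Conditioning on the number of arrivals up to time $t$ gives
$\Pr(\tau(F)>t)=\sum_{n\ge0}e^{-t}t^n(1-p)^n/n!=e^{-pt}$. Hence
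\begin{equation}\label{eq:mean}
\bE\Big[\log\frac{\tau(F)}{T_1}\Big]=-\log p .
\end{equation}
Indeed, both sides are infinite if $p=0$. If $p>0$, then $p\tau(F)$ and
$T_1$ are both $\mathrm{Exp}(1)$, so their logarithms have the same finite
mean.

\emph{Step 2: parts (a) and (b).} By definition,
\[
\one_{\G(E)}(u,v_S)=\one_E(u)\prod_{j\in S}\one_E(v_j),\qquad
\one_{\Gt(X)}(u,v_S)=1-\prod_{j\in S}\one_{C_X(u)}(v_j).
\]
So \eqref{eq:prod}, together with $\sum_{S\subseteq[i]}(-1)^{|S|}=0$, gives
\[
d_i(\G(E))=-\one_E(u)\,z_i(E),\qquad d_i(\Gt(X))=z_i(C_X(u)).
\]
In each part, the first formula now follows from \eqref{eq:tel} and the
second from \eqref{eq:mean}. The third follows from Tonelli's theorem, since
all terms have the same sign.

\emph{Step 3: part (c).} Let $L$ be the real linear span of the functions
$\one_{\G(E)}$ on $\G(\Omega)$. It contains the constant
$1=\one_{\G(\Omega)}$, and it is closed under multiplication because
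$\G(E)\cap\G(F)=\G(E\cap F)$. As $\one_{A^c}=1-\one_A$ and
$\one_{A\cap B}=\one_A\one_B$, the sets whose indicators lie in $L$ form a
field. Thus every $A\in\Gfin$ can be written as a finite sum
$\one_A=\sum_m c_m\one_{\G(E_m)}$. Since $d_i(A)$ is linear in $\one_A$,
Step 2 yields
\[
\bE\sum_{i=1}^{\infty}|d_i(A)|\log\frac{T_{i+1}}{T_i}
\le\sum_m|c_m|\,\big|\cH(\G(E_m))\big|
=\sum_m|c_m|\,\bP(E_m)\log\frac{1}{\bP(E_m)}<\infty .
\]
This proves convergence and integrability. For disjoint $A,B\in\Gfin$, we
have $d_i(A\cup B)=d_i(A)+d_i(B)$. Summing as in \eqref{eq:def} and taking
expectations gives $\cH(A\cup B)=\cH(A)+\cH(B)$.
\end{IEEEproof}

\section{Information Quantities as Set Operations}

The other identities in \cite{li} also reduce to Step 1. On the tuples
$(u,\omega_1,\ldots,\omega_k)$, $k\ge0$, with a given first entry $u$,
define $\all{D}=\one\{\omega_1,\ldots,\omega_k\in D\}$ for each event $D$.
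Then $\all{\Omega}=1$ and $\all{D}\all{D'}=\all{D\cap D'}$. To find the
measure of a set, we expand its indicator and substitute $\log\bP(D)$ for
$\all{D}$.

\begin{prop}\label{prop:sub}
Suppose that $\one_A$ equals a finite sum $\sum_m c_m\all{D_m}$ on the
tuples with first entry $u$. If every $\tau(D_m)$ is finite, then
\[
\cH_{u;\bv}(A)=-\sum_m c_m\log\frac{\tau(D_m)}{t_1}.
\]
If every $\bP(D_m)$ is positive, then
\[
\cH_u(A)=\sum_m c_m\log\bP(D_m),\qquad
\bE\big|\cH_{u;\bV}(A)-\cH_u(A)\big|\le2\,\bE|\log T_1|\sum_m|c_m|.
\]
\end{prop}

\begin{IEEEproof}
By \eqref{eq:prod}, $d_i(A)=-\sum_m c_mz_i(D_m)$. Apply \eqref{eq:tel} and
\eqref{eq:mean}. The difference in the last claim equals
$\sum_m c_m\big(\log T_1-\log(\bP(D_m)\tau(D_m))\big)$, where each logarithm
is that of an $\mathrm{Exp}(1)$ variable.
\end{IEEEproof}

As in \cite{li}, let $\G(E,F)=\bigcup_{k\ge0}E\times F^k$, and let
$\G(E\Vert F)=\G(E,F)\setminus\G(E)$ when $E\subseteq F$.

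\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Set} $A$ & $\one_A$ \textbf{at first entry} $u$ & $\cH_u(A)$ & $\cH(A)$\\
\hline\hline
$\Gt(X)\cup\Gt(Y)=\Gt((X,Y))$ & $1-\all{C_X\cap C_Y}$
 & $\iota_{X,Y}(x,y)$ & $H(X,Y)$\\ \hline
$\Gt(Y)\setminus\Gt(X)$ & $\all{C_X}(1-\all{C_Y})$
 & $\iota_{Y|X}(y|x)$ & $H(Y|X)$\\ \hline
$\Gt(X)\cap\Gt(Y)$ & $(1-\all{C_X})(1-\all{C_Y})$
 & $\iota_{X;Y}(x;y)$ & $I(X;Y)$\\ \hline\hline
$\Gt(X)\cap\G(E)$ & $\all{E}(1-\all{C_X})$
 & $\iota_{X|E}(x)$ & $\bP(E)H(X|E)$\\ \hline
$(\Gt(X)\cap\Gt(Y)\cap\G(E))\setminus\Gt(Z)$
 & $\all{E\cap C_Z}(1-\all{C_X})(1-\all{C_Y})$
 & $\iota_{X;Y|Z,E}(x;y|z)$ & $\bP(E)I(X;Y|Z,E)$\\ \hline
$\G(E,F)$ & $\all{F}$ & $\log\bP(F)$ & $\bP(E)\log\bP(F)$\\ \hline
$\Gt(X)\cap\G(E\Vert F)$ & $(\all{F}-\all{E})(1-\all{C_X})$
 & $\iota_{X|F}(x)-\iota_{X|E}(x)$
 & $\bP(E)D_{\mathrm{KL}}(P_{X|E}\Vert P_{X|F})$\\ \hline
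$\Gt(X)\cap\G(E,F)$ & $\all{F}(1-\all{C_X})$
 & $\iota_{X|F}(x)$ & $\bP(E)H(P_{X|E},P_{X|F})$\\ \hline
\end{tabular}
\medskip
\caption{Sets and their measures. Here $x=X(u)$ and $C_X=C_X(u)$, and
likewise for $Y,Z$. In the last five rows, the two middle entries are for
$u\in E$, and are zero for $u\notin E$. The last row is the cross entropy.}
\label{tab:sets}
\end{table}

\begin{prop}
Let $X,Y,Z$ be discrete random variables, possibly of infinite entropy, and
let $E,F$ be events of positive probability. Then every row of
Table~\ref{tab:sets} holds, with the third column valid for almost every $u$.
\end{prop}

\begin{IEEEproof}
The second column restates the definitions. Take $E=\Omega$ in the first
three rows. In all rows but the last, each event arising in the expansion
either is $F$ or contains $E\cap C_X\cap C_Y\cap C_Z$. The latter has
positive probability for almost every $u\in E$, as there are only countably
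many such intersections. Proposition~\ref{prop:sub} then gives the third
column, and shows that $\cH_{U;\bV}(A)-\cH_U(A)$ is integrable with mean
zero. Hence $\cH(A)=\bE[\cH_U(A)]$, which is the definition of the quantity
in the fourth column. This expectation exists in $(-\infty,\infty]$, since
for mass functions $p,q$, the negative part of $\log(p/q)$ is at most $q/p$,
whose mean under $p$ is at most $1$.

In the last row, $F\cap C_X$ may be null. However, for $u\in E$ we have
$d_i(A)=z_i(F\cap C_X)-z_i(F)\ge0$. By \eqref{eq:tel}, the series equals
$\log(\tau(F\cap C_X)/\tau(F))\in[0,\infty]$ whenever $\tau(F)<\infty$. Now
use \eqref{eq:mean} and Tonelli's theorem.
\end{IEEEproof}

The atoms can be recovered afterwards, together with their signs.

\begin{example}
Let $B_1,\ldots,B_n$ be disjoint events, and $B_S=\bigcup_{j\in S}B_j$. Let
$A$ consist of the tuples in $\G(B_{[n]})$ that have an entry in every
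$B_j$. Inclusion-exclusion gives
$\one_A=\sum_{S\subseteq[n]}(-1)^{n-|S|}\one_{\G(B_S)}$, and so
\[
\cH(A)=\sum_{S\subseteq[n]}(-1)^{n-|S|}\,\bP(B_S)\log\bP(B_S).
\]
This is \cite[Prop.~11]{li}, and for $n\ge2$ it is the interior loss of
\cite{dm1}. If $u\notin B_{[n]}$, then $d_i(A)=0$. If $u\in B_1$, say, then
\[
d_i(A)=-\sum_{S\ni1}(-1)^{n-|S|}\prod_{j\in S}z_i(B_j)
=(-1)^n z_i(B_1)\prod_{j=2}^{n}\big(1-z_i(B_j)\big).
\]
Therefore $(-1)^n\cH(A)\ge0$, as found in \cite{dm1} and in the appendix of
\cite{li}.
\end{example}

We have not needed the thinning identity of \cite[Props.~13 and~18]{li}, but
we record it since it requires an extra term in general. Let $u\in E$, and
let $\bv_F$ be the subsequence of points with $v_i\in F$, assumed infinite.
If exactly $r$ of $v_1,\ldots,v_i$ lie in $F$, then $d_i(A\cap\G(E,F))$ is
the coefficient $d_r(A)$ computed from $\bv_F$. For $r=0$, this is
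$-\one\{(u)\in A\}$. Merging the terms with the same $r$, we obtain
\[
\cH_{u;\bv}(A\cap\G(E,F))
=\cH_{u;\bv_F}(A)-\one\{(u)\in A\}\log\frac{\tau(F)}{t_1}
\]
whenever either series converges. The last term is omitted in \cite{li}. It
is needed for $A=\G(\Omega)$, but vanishes for $A=\Gt(X)$, which is the case
used there.

\section{Additivity over a Larger Field}

The field $\Gfin$ need not contain $\Gt(X)$ when $X$ takes infinitely many
values, nor the sets $\G(E\Vert F)$. Both can be included by changing the
generators in Step 3.

\begin{defn}
For an event $E$ and a random variable $X$, let $\K(E,X)$ be the set of
tuples whose first entry lies in $E$ and on whose entries $X$ is constant.
Let $\Gent$ be the field generated by the sets $\K(E,X)$ with $H(X)<\infty$.
\end{defn}

\begin{prop}\label{prop:ent}
The field $\Gent$ contains $\Gfin$, every $\Gt(X)$ with $H(X)<\infty$, and
every $\G(E,F)$ with $E\subseteq F$. Theorem~\ref{thm:main}(c) holds with
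$\Gent$ in place of $\Gfin$.
\end{prop}

\begin{IEEEproof}
We have $\Gt(X)=\K(\Omega,X)^c$, and $\G(E,F)=\K(E,\one_F)$ for
$E\subseteq F$. In particular, $\G(E)=\K(E,\one_E)$, so $\G(\Omega)$ is a
generator. The generators are closed under intersection, because
$\K(E,X)\cap\K(F,Y)=\K(E\cap F,(X,Y))$ and $H(X,Y)\le H(X)+H(Y)$. By
\eqref{eq:prod}, $d_i(\K(E,X))=-\one_E(u)z_i(C_X(u))$. These coefficients
have one sign, and \eqref{eq:tel} and \eqref{eq:mean} give
$|\cH(\K(E,X))|\le H(X)<\infty$. Step 3 uses nothing else about the
generators.
\end{IEEEproof}

In general, $\cH$ cannot be extended to a countably additive signed measure
on a sigma-algebra. Such a measure would have finite total mass
$\cH(\G(\Omega))=0$, and so would be bounded. But on $[0,1]$ with Lebesgue
measure, the values $\cH(\Gt(X))=H(X)$ are unbounded over finite-valued $X$.

\section{Harmonic Information Measure}

Li also considered $\mathcal{R}_{u;\bv}(A)=\sum_{i\ge1}d_i(A)/i$ and its
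averages $\mathcal{R}_u$ and $\mathcal{R}$, and stated without proof that
most of his results carry over. In our proof, it suffices to replace
\eqref{eq:tel} and \eqref{eq:mean} by
\[
\bE\sum_{i=1}^{\infty}\frac{z_i(F)}{i}
=\sum_{i=1}^{\infty}\frac{(1-\bP(F))^i}{i}=-\log\bP(F).
\]
Steps 2 and 3 then give the averaged formulas and the additivity in
Theorem~\ref{thm:main} and Proposition~\ref{prop:ent} for $\mathcal{R}$.
Both $\mathcal{R}(A)$ and $\cH(A)$ are linear in $\one_A$, and both equal
$-\bE[\one_E\,\iota_X(X)]$ at $A=\K(E,X)$. Hence $\mathcal{R}=\cH$ over
$\Gent$.

\end{document}
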